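\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\GG}{\mathcal{G}}
\begin{document}
\begin{center}
{\bf Non-perturbative bounds on screening in three-dimensional QED\\
with self-interaction}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1cm
\noindent{\bf Abstract:}\\
We bound the energy of static charges in three-dimensional QED with a
Chern-Simons mass $\mu$ and a Thirring coupling $g$. The theory is
regularized on a lattice and no expansion is made. The quark antiquark
potential has no well for either sign of $g$. For repulsive coupling it
lies between the Coulomb potential and the Yukawa potential of mass
$M=(\mu^2+e^2/|g|)^{1/2}$. This holds for any number of flavours and any
test charge, uniformly in the cutoff, the volume and the temperature.
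Bounds on the short distance force, on heavy quark binding energies and
on the renormalized parameters follow.

\newpage

Ghosh \cite{gh} has asked how a Thirring interaction changes the screening
that Abdalla and Banerjee \cite{ab} found in three-dimensional QED.
Expanding in the inverse fermion mass and in the Thirring coupling $g$, he
obtained a static potential with a term proportional to $1/L^2$ at small
separation $L$. For $g>0$ this term produces a barrier and a well, and he
suggested that the well could bind a quark to an antiquark. Gaete and
Schmidt \cite{gs} re-examined the expanded theory in gauge invariant
variables. Abreu, Dalmazi, de Souza Dutra and Hott \cite{addh} kept the full
momentum dependence of the one-loop polarization, as \cite{abm} had done for
$g=0$, and saw no barrier numerically. Their calculation is the leading
order for a large number $N$ of flavours, and their coupling corresponds to
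$g<0$. All these works truncate the fermion determinant at second order in
the gauge field.

Here the determinant is kept whole, and two statements are proved at finite
$N$. The first is that the potential is non-decreasing and concave for either
sign of $g$, so that the well does not exist. The second, and principal, one
concerns $g<0$. The energy of {\it any} static charge distribution then lies
between its Yukawa energy, with mass $M=(\mu^2+e^2/|g|)^{1/2}$, and its
Coulomb energy. This fixes the potential at short distance up to an error of
order $(ML)^2\ln(1/ML)$, with no assumption that the couplings or the test
charges are small.

The difficulty is that both the Chern-Simons term and the determinant make
the Euclidean weight complex, so probability inequalities do not apply. We
use transfer matrices instead, one in the time direction and one in a space
direction. The sources are removed by imaginary shifts of the fields, in the
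manner of McBryan and Spencer \cite{ms}. What remains is estimated by
H\"older's inequality for traces.

Several ingredients have a long history. Positivity for Wilson fermions is
due to L\"uscher \cite{lu} and to Osterwalder and Seiler \cite{os}.
Lattice Chern-Simons actions were studied in \cite{fm,bds}. That reflection
positivity makes a static potential concave is the argument of Seiler and of
Bachas \cite{ba}, and our first statement adapts it to the present model. The
lower bound in the second is a form of Gaussian domination \cite{fss}. Its
closest relatives known to us concern linear response. They are the
Kubo-Kishi bound on the charge susceptibility of the Hubbard model \cite{kk},
its extension to electrons coupled to radiation \cite{mi}, and the spectral
sum rules of vector meson theory \cite{jo,klz}.

We start from the Lagrangian of \cite{gh}, with $N$ two-component fermions,
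\begin{equation}
\begin{split}
{\cal L}={}&\sum_{f}\bar\psi_f\big[i\gamma^\nu(\partial_\nu-ieA_\nu)-m_f\big]\psi_f
+\frac g2\,j_\nu j^\nu\\
&-\frac14F_{\nu\rho}F^{\nu\rho}
+\frac\mu2\,\epsilon^{\nu\rho\sigma}A_\nu\partial_\rho A_\sigma+JA_0 .
\end{split}
\label{L}
\end{equation}
Here $j^\nu=\sum_f\bar\psi_f\gamma^\nu\psi_f$ and $J$ is a static charge
density. The contact interaction repels like charges when $g<0$.

To define the model, take a periodic Euclidean lattice of size
$\beta\times n\times n$, with $n$ even and $\beta,n\ge4$. The spacing $a$ is
set to one until further notice. The links carry two real fields, $A$ and
$C=eA+B$, where $B$ is the usual auxiliary field. For real $J$ put
\begin{equation}
Z[J]=\int dA\,dC\;\Phi(C)\,
\exp\Big(-S+i\sum_{t,{\bf x}}J({\bf x})A_0(t,{\bf x})\Big),
\label{Z}
\end{equation}
\begin{equation}
\begin{split}
S={}&\frac12\|dA\|^2+\frac{\kappa^2}2\|A\|^2+\frac1{2\lambda}\|C-eA\|^2
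+\frac\xi2\|dC\|^2\\
&+\frac i2\big[\mu I(A)+\mu'I(C)\big].
\end{split}
\label{S}
\end{equation}
The norms are sums of squares over links or plaquettes, and $dA=F$ is the
plaquette field. The Chern-Simons form is
\begin{equation}
I(A)=\sum_{\rm cubes}\big(\bar A_0\bar F_{12}+\bar A_1\bar F_{20}
+\bar A_2\bar F_{01}\big),
\label{I}
\end{equation}
where a bar is the average over the four parallel edges, or the two parallel
faces, of the cube. The fermions are Wilson fermions, antiperiodic in all
directions:
\begin{equation}
\begin{split}
\Phi(C)&=\Big\langle\prod_f\det\big(D(C)+m_f+\sqrt{g_0}\,\gamma_\nu b_\nu\big)
\Big\rangle_b,\\
D(C)&=\sum_\nu\Big[1-\tfrac12(1-\gamma_\nu)\Theta_\nu
-\tfrac12(1+\gamma_\nu)\Theta_\nu^\dagger\Big].
\end{split}
\label{Phi}
\end{equation}
Here $(\Theta_\nu\psi)(x)=e^{iC_\nu(x)}\psi(x+\hat\nu)$ and
$(\gamma_0,\gamma_1,\gamma_2)=(\sigma_3,\sigma_1,\sigma_2)$. The $b_\nu(x)$
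are independent standard Gaussian variables on the sites. The parameters are
real and are subject only to
\begin{equation}
\kappa>0,\qquad \lambda\ge0,\qquad \xi\ge0,\qquad |\mu|\le2,\qquad
|\mu'|\le2\xi .
\label{range}
\end{equation}
By $\lambda=0$ we mean $C=eA$ and $\xi=\mu'=0$, with the $C$ integration
omitted.

The link field $B$ gives a repulsive Thirring term, and the site field $b$
gives one of either sign. The classical continuum limit at $\xi=\kappa=0$ is
(\ref{L}) with $g=g_0-\lambda$. The mass $\kappa$ is an infrared regulator.
The optional $\xi$ term, of the type used in \cite{klz}, replaces the contact
interaction by the exchange of a heavy vector particle. The optional $\mu'$
term accounts for the regularization dependence of the Chern-Simons term
induced by the fermions \cite{cl}. Our bounds will not depend on $\xi$ or
$\mu'$. Some statements require the further condition
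\begin{equation}
g_0=0,\qquad m_f>-1\quad\hbox{for all }f .
\label{P}
\end{equation}
This allows light fermions with either sign of the mass.

Write $Z=Z[0]$. The free energy of the source and the quark antiquark
potential, with self-energies included, are
\begin{equation}
E[J]=-\frac1\beta\ln\frac{Z[J]}Z,\qquad
V({\bf x})=E[\,q(\delta_{\bf 0}-\delta_{\bf x})\,].
\end{equation}
Since $\sigma_2\gamma_\nu^T\sigma_2=-\gamma_\nu$, we have
$\sigma_2D(C)^T\sigma_2=D(-C)$. Changing $b$ to $-b$ then gives
$\Phi(-C)=\Phi(C)$, and so
\begin{equation}
Z[J]=Z[-J].
\label{C}
\end{equation}

Our first task is to write the determinant as a trace. Cut the lattice into
$\ell$ slices perpendicular to one axis, labelled by $t$. We write the
formulas for the $0$ axis. They hold equally for the $1$ axis, because a
cyclic permutation of the axes preserves the form of
(\ref{S})--(\ref{Phi}), up to a unitary change of spinor basis. Let
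$u_t=(u_t^A,u_t^C)$ be the fields on the links within slice $t$, and
$w_t=(w_t^A,w_t^C)$ those on the links from $t$ to $t+1$.

For one flavour, with $\psi=(\psi^+,\psi^-)$, the part of the Dirac matrix
acting within a slice is
\[
\begin{pmatrix}H_+&K_1\\-K_2&H_-\end{pmatrix},\qquad
\begin{array}{l}
H_\pm=H\pm\sqrt{g_0}\,b_0,\\
K_1=K+\sqrt{g_0}\,(b_1-ib_2),\\
K_2=K^\dagger-\sqrt{g_0}\,(b_1+ib_2).
\end{array}
\]
Here $K=\frac12(\Theta_1-\Theta_1^\dagger)-\frac i2(\Theta_2-\Theta_2^\dagger)$
and
\[
H=m+3-\tfrac12\sum_{i=1,2}(\Theta_i+\Theta_i^\dagger)\ \ge\ m+1 .
\]
Let $U_t$ be the diagonal matrix $e^{iw_t^C}$, and set
$y_t=(U_{t-1}^\dagger\psi^+_{t-1},\psi^-_t)$. Direct multiplication shows that
the full Dirac matrix maps $\psi$ to the spinor whose slice $t$ is
\[
\begin{pmatrix}H_+&0\\-K_2&-1\end{pmatrix}(U_ty_{t+1}-R_ty_t),
\]
where
\[
R=\begin{pmatrix}1&0\\-K_2&1\end{pmatrix}
\begin{pmatrix}H_+^{-1}&0\\0&H_-\end{pmatrix}
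\begin{pmatrix}1&-K_1\\0&1\end{pmatrix}.
\]
As $y_{\ell+1}=-y_1$, its determinant is
\[
\prod_t\big(\det H_{+,t}\det U_t\big)\;
\det\big(1+U_\ell^\dagger R_\ell\cdots U_1^\dagger R_1\big).
\]
The overall sign is independent of $m$ and of the fields, and is fixed by the
case $C=b=0$, $m>0$.

Let $\Gamma(R)$ be the action of $R$ on the fermionic Fock space. It is
multiplicative, respects adjoints, and obeys $\Tr\Gamma(R)=\det(1+R)$. Let
${\cal F}$ be the product of these spaces over the flavours, and $Q_x$ the
number of fermions at the site $x$ minus $N$. Then
\begin{equation}
\begin{split}
\Phi(C)&=\Tr_{\cal F}\big[e^{-iw^C_\ell\cdot Q}\,T(u_\ell)\cdots
e^{-iw^C_1\cdot Q}\,T(u_1)\big],\\
T(u)&=\Big\langle\bigotimes_f\det H_+\;\Gamma(R)\Big\rangle_b .
\end{split}
\label{ferm}
\end{equation}
The entries of $\det H_+\,\Gamma(H_+^{-1})$ are signed minors of $H_+$. The
averaged operator is therefore a polynomial in $b$ and $e^{\pm iC}$. Singular
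$H_+$ cause no difficulty, and $T(u)$ is bounded in $u$. We need three
properties of $T(u)$.

(a) It is Hermitian. Taking the adjoint inside the average reverses
$(b_1,b_2)$ if $g_0>0$, and reverses $b_0$ if $g_0<0$. Neither operation
changes the average.

(b) Its expectation is $1$ in the state with all $+$ modes filled and all $-$
modes empty. This is because the upper left block of $R$ is $H_+^{-1}$.

(c) It is positive under (\ref{P}), since then $H>0$ and $R>0$.

The bosonic weight is treated next. For link fields $u,v$ of a single species
in a slice, define
\[
\omega_0(u,v)=\sum_{\rm plaquettes}(\bar u_1\bar v_2-\bar u_2\bar v_1),
\]
with bars now denoting averages over the plaquette. Then
$|\omega_0(u,v)|\le\|u\|\,\|v\|$. For a site field $w$,
\begin{equation}
\omega_0(\nabla w,u)=-\sum_{\rm plaquettes}\bar w\;{\rm curl}\,u .
\label{parts}
\end{equation}
Indeed, if Fourier transforms are referred to the centres of the links, both
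sides equal
\[
-\sum_k\cos\tfrac{k_1}2\cos\tfrac{k_2}2\;w(-k)
\big[i\hat k_1u_2(k)-i\hat k_2u_1(k)\big],\qquad \hat k_i=2\sin\tfrac{k_i}2 .
\]
Between slices with fields $u$ and $u'$ we have
$F_{0i}=(u'-u-\nabla w)_i$. The cubes between them contribute to (\ref{I})
the amount
\begin{equation}
\begin{split}
&\tfrac12\sum\bar w\;{\rm curl}(u+u')-\tfrac12\,\omega_0(u+u',u'-u-\nabla w)\\
&\qquad=-\omega_0(u,u')-\omega_0(\nabla w,u+u').
\end{split}
\label{slab}
\end{equation}
Now combine the two species by setting
\[
|u|^2=\|u^A\|^2+\xi\|u^C\|^2,\qquad
\omega(u,v)=\mu\,\omega_0(u^A,v^A)+\mu'\omega_0(u^C,v^C).
\]
We obtain
\begin{equation}
\begin{split}
e^{-S}&=\prod_te^{-S_1(u_t)-S_2(w_t)}\,k(u_{t+1},u_t;\nabla w_t),\\
k(u',u;v)&=\exp\Big(-\tfrac12|u'-u-v|^2
+\tfrac i2\big[\omega(u,u')+\omega(v,u+u')\big]\Big).
\end{split}
\label{k}
\end{equation}
Here $S_1$ collects the plaquette and mass terms within a slice, and $S_2$
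the mass terms of the perpendicular links. Both are positive definite real
quadratic forms.

The kernel $k$ is a matrix element between coherent states. Let $(u',u)$ be
the symmetric bilinear form belonging to $|u|^2$. By the last two conditions
in (\ref{range}), the Hermitian matrix of the form
$(u',u)+\frac i2\omega(u,u')$ is non-negative. Its square root defines a
linear map $u\mapsto z(u)$ to complex vectors, with
\[
z(u')^\dagger z(u)=(u',u)+\tfrac i2\,\omega(u,u').
\]
On a bosonic Fock space ${\cal B}$ with oscillators $c$, put
$\UU(u)=\exp[c^\dagger z(u)-z(u)^\dagger c]$ and $|u\rangle=\UU(u)|0\rangle$.
The standard rules for displacement operators give
\begin{equation}
\UU(v)\,\UU(u)=e^{i\omega(v,u)/2}\,\UU(u+v),\qquad
\langle u'|\,\UU(v)\,|u\rangle=k(u',u;v).
\label{weyl}
\end{equation}

By (\ref{parts}), $\omega(\nabla w,\nabla w')=0$. The operators
$\UU(\nabla w)\otimes e^{-iw^C\cdot Q}$ therefore form a continuous unitary
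representation of the additive group of the $w$'s. It follows that
\[
\GG=\int dw\,e^{-S_2(w)}\;\UU(\nabla w)\otimes e^{-iw^C\cdot Q}
\]
is a Gaussian function of commuting self-adjoint generators. Thus $\GG$ is
bounded, positive and injective on ${\cal B}\otimes{\cal F}$, and it commutes
with each $Q_x$. For a function $f$ of the fields in a slice, define
\begin{equation}
\TT[f]=\GG^{1/2}\Big(\int du\,e^{-S_1(u)}f(u)\;|u\rangle\langle u|\otimes T(u)
\Big)\GG^{1/2},\qquad \TT=\TT[1].
\label{T}
\end{equation}
This operator is of trace class if $f$ grows at most exponentially. Equations
(\ref{ferm}), (\ref{k}) and (\ref{weyl}) combine into
\begin{equation}
\int dA\,dC\,e^{-S}\,\Phi(C)\prod_tf_t(u_t)
=\Tr\big(\TT[f_\ell]\cdots\TT[f_1]\big).
\label{trace}
\end{equation}
By (a), $\TT[f]^\dagger=\TT[f^*]$. Also $\TT\ne0$, because by (b) the partial
trace over ${\cal B}$ of the middle factor in (\ref{T}) is non-zero. Slicing
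along the $1$ axis, we conclude that $Z=\Tr\TT^n>0$.

The question of the well can now be settled. Keep the slicing along the $1$
axis, and let $P=\exp(iq\sum_{x_0}A_0)$ be the world line of a charge at
$x_2=0$. It lies within a slice. Let $\tau_j$ be the eigenvalues of $\TT$,
which are real. For ${\bf x}=(L,0)$ with $1\le L\le n-1$, the quantity
$W(L)=e^{-\beta V(L)}$ is
\begin{equation}
W(L)=\frac1Z\sum_{j,k}\tau_j^{\,n-L-1}\,\tau_k^{\,L-1}\,
\big|\TT[P]_{kj}\big|^2 .
\label{spec}
\end{equation}
For odd $L$ both exponents are even, so every term is non-negative. The
Schwarz inequality gives $W(L)^2\le W(L-2)W(L+2)$ for $3\le L\le n-3$. In
particular $W$ is convex on the odd integers. By (\ref{C}) and translation
invariance, $W(L)=W(n-L)$, and a symmetric convex sequence cannot increase
before its midpoint. Under (\ref{P}) all $\tau_j\ge0$, and the same reasoning
applies in unit steps. We have proved the first statement.

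{\it For all parameters in the range (\ref{range}), and so for either sign
and any size of $g$, the potential $V(L)$ is non-decreasing and concave on the
odd separations $L\le n/2$. Under (\ref{P}) this holds on all separations
$1\le L\le n/2$.}

Without (\ref{P}), the value $+\infty$ is allowed here, and an alternation
between even and odd $L$ is not excluded. Any continuum limit of $V(L)$ is
nevertheless monotone, and has no well.

We turn to the two bounds, and assume (\ref{P}) from here on. By (c) we may
write
\begin{equation}
\TT[f]=X^\dagger fX,\qquad
(X\Psi)(u)=e^{-S_1(u)/2}\,T(u)^{1/2}\,\langle u|\,\GG^{1/2}\Psi .
\label{X}
\end{equation}
The operator $X$ maps ${\cal B}\otimes{\cal F}$ to the square integrable
functions of $u$ with values in ${\cal F}$. It is Hilbert-Schmidt, and so is
$fX$ when $f$ grows at most exponentially. We use H\"older's inequality
\cite{si} in the form
\begin{equation}
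|\Tr(X_1\cdots X_r)|\le\prod_{i=1}^r\|X_i\|_r,\qquad
\|X\|_r^r=\Tr(X^\dagger X)^{r/2}.
\label{holder}
\end{equation}

The integrand of (\ref{Z}) is entire in $(A,C)$ and has Gaussian decay in
every horizontal strip. The fields may therefore be shifted by imaginary
amounts. We shift only the time components, by time independent functions
$h({\bf x})$. The Maxwell operator maps such fields to fields of the same
type, acting as the two-dimensional lattice operator $-\nabla^2$. By
(\ref{parts}) and (\ref{slab}),
\begin{equation}
I(A+ih)=I(A)+2i\sum\bar h\,F_{12}.
\label{shift}
\end{equation}
The sum runs over all spatial plaquettes at all times, and $\bar h$ is the
average of $h$ over the corners. In what follows, a dot between static
functions is a sum over ${\bf x}$.

For the upper bound, let $(h,h')$ be the real configuration $(A,C)$ that
minimizes ${\rm Re}\,S-\sum JA_0$. It is static and has only time components.
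Since ${\rm Re}\,S\ge\frac12\|dA\|^2+\frac12\kappa^2\|A\|^2$, comparison of
the minima gives
\begin{equation}
J\cdot h\le J\cdot(-\nabla^2+\kappa^2)^{-1}J .
\label{Jh}
\end{equation}
Shift $(A,C)$ to $(A+ih,C+ih')$. The source term cancels, and leaves the
factor $e^{-\beta J\cdot h/2}$. Now slice along the time axis. By
(\ref{shift}), each slice acquires the factor $f^2$, where
\[
f(u)=\exp\tfrac12\big(\mu\,\bar h\cdot{\rm curl}\,u^A
+\mu'\,\bar h'\cdot{\rm curl}\,u^C\big).
\]
By (\ref{ferm}), each time step acquires the factor $e^{h'\cdot Q}$. For the
source $-J$ both factors are inverted. Hence
\[
Z[\pm J]=e^{-\beta J\cdot h/2}\,\|Y_\pm\|_{2\beta}^{2\beta},\qquad
Y_\pm=f^{\pm1}X\,e^{\pm h'\cdot Q/2}.
\]
The two norms are equal by (\ref{C}). Moreover,
$Y_+^\dagger Y_-=e^{h'\cdot Q/2}\,\TT\,e^{-h'\cdot Q/2}$ is similar to $\TT$.
So (\ref{holder}) yields
\begin{equation}
Z=\Tr(Y_+^\dagger Y_-)^\beta
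\le\|Y_+\|_{2\beta}^\beta\,\|Y_-\|_{2\beta}^\beta
=e^{\beta J\cdot h/2}\,Z[J].
\label{up}
\end{equation}
Thus $Z[J]$ is positive, and $E[J]\le\frac12J\cdot h$.

For the lower bound take $\lambda>0$, and shift $A$ alone by $ih$, with a new
real static $h$ to be chosen below. The determinant is unchanged. The real
part of $S$ and the source produce the constant
\[
\exp\beta\Big[\tfrac12\,h\cdot(-\nabla^2+\kappa^2+e^2/\lambda)h-J\cdot h\Big],
\]
together with a pure phase whose exponent is linear in $A_0$ and $C_0$. The
Chern-Simons term produces the unbounded factor $\exp(\mu\sum\bar hF_{12})$.
We absorb it in the Maxwell term:
\[
-\tfrac12F_{12}^2+\mu\bar hF_{12}
=-\tfrac12(F_{12}-\mu\bar h)^2+\tfrac12\mu^2\bar h^2 .
\]
Since $\bar h\cdot\bar h\le h\cdot h$, we find
\begin{equation}
Z[J]\le|Z'|\,\exp\beta\Big[\tfrac12\,h\cdot(-\nabla^2+\kappa^2+M^2)h
-J\cdot h\Big],\qquad M^2=\mu^2+\frac{e^2}\lambda .
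\label{low}
\end{equation}
Here $Z'$ is the integral for $Z$ with the phase inserted, and with $F_{12}$
replaced by $F_{12}-\mu\bar h$ in the Maxwell term only.

To estimate $Z'$, slice along the $1$ axis. The fields $A_0$ and $C_0$ now lie
within the slices, so the phase is a product of functions of single slices.
The field $F_{12}$ is the $2$ component of $(u_{t+1}-u_t-\nabla w_t)^A$. The
replacement therefore changes $\nabla w_t$ to $\nabla w_t+s_t$ in the Gaussian
factor of $k$, where $s_t$ has the single component $(s_t^A)_2=\mu\bar h$. The
modified kernel is
\[
k(u_{t+1},u_t;\nabla w_t+s_t)\;e^{-i\omega(s_t,\,u_t+u_{t+1})/2},
\]
and the last factor is again a product of phases of single slices.

Because $h$ is static, $s_t$ has no curl in the $(2,0)$ plane. By
(\ref{parts}), $\omega(\nabla w,s_t)=0$ for all $w$. Hence
$\UU(\nabla w+s_t)=\UU(s_t)\,\UU(\nabla w)$, and the unitary operator
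$\UU(s_t)$ commutes with $\GG$. It follows that
\[
Z'=\Tr\big[\UU(s_n)X^\dagger f_nX\cdots\UU(s_1)X^\dagger f_1X\big],
\qquad |f_t|=1 .
\]
Each of the $2n$ operators $\UU(s_t)X^\dagger$ and $f_tX$ has the same
non-zero singular values as $X$. By (\ref{holder}),
$|Z'|\le\|X\|_{2n}^{2n}=Z$. We now choose
$h=(-\nabla^2+\kappa^2+M^2)^{-1}J$ in (\ref{low}). Together with (\ref{Jh})
and (\ref{up}), this proves the principal result.

{\it Assume (\ref{range}) and (\ref{P}), with $g=-\lambda<0$, and let
$M^2=\mu^2+e^2/|g|$. For every $N$, $\beta$, $n$ and every real static source
$J$,}
\begin{equation}
\tfrac12\,J\cdot(-\nabla^2+\kappa^2+M^2)^{-1}J\ \le\ E[J]\ \le\
\tfrac12\,J\cdot(-\nabla^2+\kappa^2)^{-1}J .
\label{main}
\end{equation}

Neither side of (\ref{main}) refers to the fermions, so the regulators are
easily removed. For a pair of opposite charges, let $n\to\infty$ and
$\kappa\to0$, with $\beta$ fixed or infinite. The two bounds become
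\[
q^2\int_{[-\pi,\pi]^2}\frac{d^2k}{(2\pi)^2}\,
\frac{1-\cos k\cdot{\bf x}}{\hat k^2+M^2}
\]
and the same integral with $M=0$. Let $V_R$ be $V$ minus the Yukawa
self-energy $q^2\int d^2k\,(2\pi)^{-2}(\hat k^2+M^2)^{-1}$.

Next restore the lattice spacing, and let $a\to0$ with the physical $e,g,\mu,q$
fixed. The conditions $a|\mu|\le2$ and $am_f>-1$ then allow all finite masses.
The parameters $N,m_f,\xi,\mu'$ may vary with $a$ in any way consistent with
(\ref{range}) and (\ref{P}). The massive lattice propagator tends to
$K_0(ML)/2\pi$, where $L=|{\bf x}|$. By dominated convergence, the gap between
the two bounds tends to
\[
q^2\int\frac{d^2k}{(2\pi)^2}\,\frac{M^2(1-\cos k\cdot{\bf x})}{k^2(k^2+M^2)}
=\frac{q^2}{2\pi}\,\eta(ML),
\]
\[
\eta(z)=K_0(z)+\ln\frac z2+\gamma_E
=\frac{z^2}4\Big(\ln\frac2z+1-\gamma_E\Big)+O(z^4\ln z),
\]
where $\gamma_E$ is Euler's constant. Every limit point of the potential
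therefore obeys
\begin{equation}
\boxed{\;-\frac{q^2}{2\pi}K_0(ML)\ \le\ V_R\ \le\
\frac{q^2}{2\pi}\Big(\ln\frac{ML}2+\gamma_E\Big).\;}
\label{cont}
\end{equation}
Along an axis, limit points exist by Helly's selection theorem for monotone
functions, and they are non-decreasing and concave. In particular, the
classical self-energy is the only ultraviolet divergence of the potential,
although the Thirring term is not renormalizable by power counting.

The force is controlled as well. By concavity, either one-sided derivative
$V_R'(L)$ lies between the slopes of the chords from $L$ to $(1\pm t)L$. The
function $\eta$ is increasing, since $zK_1(z)<1$. For $0<t\le\frac12$ we have
$\ln(1+t)\ge t-t^2$ and $-\ln(1-t)\le t+t^2$. So (\ref{cont}) gives
\[
\big|2\pi LV_R'(L)/q^2-1\big|\le t+\eta(3ML/2)/t .
\]
As $\eta(3/4)<1/4$, we may take $t=\eta(3ML/2)^{1/2}$ when $ML\le\frac12$.
Then
\begin{equation}
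\Big|\frac{2\pi L}{q^2}\,V_R'(L)-1\Big|\le2\sqrt{\eta(3ML/2)},
\qquad ML\le\tfrac12 .
\label{force}
\end{equation}
At short distance the force tends to the Coulomb force of the bare charge,
however large that charge may be.

These results may be compared with eq.~(10) of \cite{gh}. A positive $1/L^2$
term is excluded by monotonicity. A negative one, which gives the steeper fall
reported there for $g<0$, is excluded by (\ref{cont}). The origin of the term
can be identified. In passing from eq.~(9) to eq.~(10) of \cite{gh}, the planar
Laplacian is replaced by the second radial derivative. The full operator gives
$(\partial_L^2+L^{-1}\partial_L)K_0(cL)=c^2K_0(cL)$ for $L>0$, and so only
changes the coefficient of $K_0$.

For $\mu=0$, neither side of (\ref{main}) can be improved in terms of $e$ and
$g$ alone. Take $N=0$ and $\mu'=0$, so that the integral is Gaussian. The
inverse static propagator is
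$\hat k^2+\kappa^2+e^2\xi\hat k^2/(1+\lambda\xi\hat k^2)$. It gives the upper
bound at $\xi=0$ and, for neutral sources, the lower bound as $\xi\to\infty$.

The large $N$ approximation provides a check at $\xi=0$, which is not used in
the proofs. There the static propagator is
\[
{\rm Re}\,\Big[k^2+i\mu k+\frac{e^2\Pi(k)}{1+|g|\Pi(k)}\Big]^{-1},
\]
where $\Pi$ is the complex one-loop polarization in one helicity. Since
$|\Pi|$ grows linearly in $k$, the inverse of this propagator is
$k^2+M^2+O(1/k)$ at large $k$. The $L^2\ln L$ term of the lower bound in
(\ref{cont}) is thus attained at leading order in $1/N$.

Bound states do exist, and they need no barrier. Describe a heavy pair of
reduced mass $m_r$ by $-\nabla^2/2m_r+V_R({\bf x})$, with any potential obeying
(\ref{cont}). By the lower bound, the essential spectrum lies in
$[0,\infty)$. By the upper bound and the min-max principle, there are at least
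as many bound states as there are negative levels of the logarithmic potential
in (\ref{cont}). By scaling, this number grows without limit with
$m_rq^2/M^2$. In that potential the trial function $e^{-L^2/2r^2}$ has energy
\[
\frac1{2m_rr^2}+\frac{q^2}{2\pi}\Big(\ln\frac{Mr}2+\frac{\gamma_E}2\Big).
\]
The choice $r^2=2\pi/(m_rq^2)$ shows that the binding energy is at least
\begin{equation}
\frac{q^2}{4\pi}\Big(\ln\frac{2m_rq^2}{\pi M^2}-1-\gamma_E\Big),
\end{equation}
whenever this expression is positive.

The renormalized parameters are also constrained. Define the exact static
propagator by $E[J]=\frac12J\cdot{\cal D}J+O(J^4)$. From (\ref{main}), any
continuum limit satisfies $(k^2+M^2)^{-1}\le{\cal D}(k)\le k^{-2}$. Suppose
that at zero temperature it has the K\"all\'en-Lehmann form
${\cal D}(k)=\int d\rho(s)/(k^2+s)$ with $\rho\ge0$. Letting $k\to\infty$ in
$k^2{\cal D}$, and then in $k^2(1-k^2{\cal D})$, gives
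\[
\int d\rho=1,\qquad \int s\,d\rho\le M^2 .
\]
Let $M_\gamma^2$ be the bottom of this spectrum. If it is an isolated pole,
let its weight be $q_R^2/q^2$ and let the rest of the spectrum begin at $s_1$.
It follows that
\begin{equation}
M_\gamma^2\le\mu^2+\frac{e^2}{|g|},\qquad
1-\frac{M^2}{s_1}\le\frac{q_R^2}{q^2}\le1 .
\end{equation}
The Chern-Simons mass induced by the fermions is proportional to $Ne^2$ in
lowest order, but no number of flavours can raise $M_\gamma$ above $M$.

In conclusion, a Thirring term of either sign never makes opposite static
charges repel. A repulsive term limits how much the vacuum can screen them.
The intuitive reason is that an induced fermion density $j_0$ costs an energy
density $|g|j_0^2/2$, whatever the number of species that carry it. Screening
is then ineffective at distances well below $1/M$, as (\ref{cont}) and
(\ref{force}) make precise. Three matters are not settled here. For $g>0$ we
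have monotonicity and concavity, but no analogue of (\ref{main}). Our bounds
do not decide whether the potential saturates at large distance. Finally, we
have controlled continuum limits of the static potential only, and have not
constructed the full continuum field theory.

\end{document}
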